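\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curvature measures of symmetric convex bodies]{Maxwell--Poincar\'e--Borel laws for curvature measures of symmetric convex bodies and their sharp threshold}
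\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n\subset\R^n$ be a convex body of volume one that is invariant under permutations and sign changes of the coordinates, and draw a random point from its normalized curvature measure of order $j(n)$. We prove that the coordinates of this point are asymptotically independent for every such sequence of bodies if and only if
\[
j(n)/\sqrt{n\log n}\to\infty .
\]
Along a subsequence, the limit law depends only on $\alpha=\lim j(n)/n\in(0,1]$, and it does so continuously. This decides a conjecture of Kabluchko, Marynych and Prochno for $1$-symmetric bodies: up to the unavoidable passage to a subsequence it is true for $\alpha\in(0,1]$, and it is false for $\alpha=0$. We identify the limit laws for all Orlicz balls, and we extend the known theorem for $\ell_p$-balls to every sequence $j(n)$ for which $j(n)/n$ converges. The main tool is a variance bound for Lipschitz functions under a single curvature measure.
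\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A few coordinates of a random point on a high-dimensional sphere behave like independent Gaussian variables. This is the Maxwell--Poincar\'e--Borel theorem \cite{DF}. It has counterparts for the surface measure of $\ell_p$-balls \cite{Mog,NR} and for the uniform distribution on Orlicz balls \cite{BW,JP}. In this paper we study the same phenomenon for the curvature measures of general symmetric convex bodies.

Let $K\subset\R^n$, $n\ge2$, be a convex body, and let $y(x)$ be the point of $K$ nearest to $x$. Write $\mathbb B_p^n$ for the unit $\ell_p$-ball and $\kappa_m=\Vol_m(\mathbb B_2^m)$. The curvature measures $\Phi_0(K,\cdot),\dots,\Phi_n(K,\cdot)$ are the coefficients in the local Steiner formula
\[
\Vol_n\{x\in K+\rho\,\mathbb B_2^n:\ y(x)\in A\}=\sum_{j=0}^n\kappa_{n-j}\,\rho^{\,n-j}\,\Phi_j(K,A),\qquad\rho\ge0;
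\]
see \cite[Chapter~4]{Sch}. The total mass of $\Phi_j(K,\cdot)$ is the intrinsic volume $V_j(K)$. We denote by $Y^{(j)}=(Y^{(j)}_1,\dots,Y^{(j)}_n)$ a random point with law $\Phi_j(K,\cdot)/V_j(K)$. For $j=n$ this is the uniform distribution on $K$, and for $j=n-1$ it is the normalized surface measure.

Kabluchko, Marynych and Prochno \cite[Theorem~3.1]{KMP} considered $K_n=n^{1/p}\mathbb B_p^n$ with $1<p<\infty$. They proved that any $r$ coordinates of $Y^{(j(n))}$ converge in law to an explicit product measure $\nu_{p,\alpha}^{\otimes r}$ in three regimes: $j(n)/n\to\alpha\in(0,1)$, $j(n)$ constant, and $n-j(n)$ constant. They also treated cubes and crosspolytopes. They conjectured \cite[Conjecture~3.6]{KMP} that such a family $(\nu_\alpha)_{\alpha\in[0,1]}$ exists for every ``sufficiently regular'' sequence of bodies for which $\frac1n\log\Vol_n(K_n)$ converges. Sadok \cite{Sad} then found the exponential growth rate of the total masses $V_{j(n)}(K_n)$ for Orlicz balls of sufficient smoothness. Both papers rest on exact formulas, which are available because the body is defined by a sum over the coordinates.

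We assume only that $K$ is \emph{$1$-symmetric}, that is, invariant under all permutations and sign changes of the coordinates. Our starting point is Hadwiger's log-concave density \cite{Had}, whose image under $y(\cdot)$ is a mixture of all the curvature measures. This density was used in \cite{LMNPT,GN} to study the total masses. Concentration for the mixture does not give a sharp bound for one of its components, and we bridge this gap with a local form of Minkowski's integral formula.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:var} proves the variance bound, Section~\ref{sec:sharp} constructs bodies for which independence fails, and Section~\ref{sec:limit} treats the limit laws. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

\section{Main results}\label{sec:main}

\subsection{The threshold for asymptotic independence}
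Given bodies $K_n\subset\R^n$ and indices $j=j(n)$, we say that the coordinates of $Y^{(j)}$ are \emph{asymptotically independent} if
\[
\E\prod_{i=1}^rf_i(Y_i^{(j)})-\prod_{i=1}^r\E f_i(Y_i^{(j)})\to0,\qquad n\to\infty,
\]
for every $r$ and all bounded Lipschitz functions $f_1,\dots,f_r$.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $j(n)\in\{0,\dots,n\}$. The following are equivalent.
\begin{itemize}
\item[(a)] For every sequence of $1$-symmetric convex bodies $K_n\subset\R^n$ of volume one, the coordinates of $Y^{(j(n))}$ are asymptotically independent.
\item[(b)] $j(n)/\sqrt{n\log n}\to\infty$.
\end{itemize}
\end{theorem}

The implication (b)$\Rightarrow$(a) is contained in a non-asymptotic estimate.

\begin{theorem}[Variance bound for curvature measures]\label{thm:var}
Let $K\subset\R^n$ be a $1$-symmetric convex body, $v=\Vol_n(K)^{1/n}$ and $\eps\in(0,1)$. For every $1$-Lipschitz $F:\R^n\to\R$ we have $\Var F(Y^{(j)})\le v^2D_{n,j}$, where one may take
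\[
D_{n,j}=C_\eps\frac{n^2}{j^2}\log\frac{en}{j}\ \text{ if }1\le j\le(1-\eps)n,
\qquad
D_{n,j}=C\log^3n\ \text{ if }n/2\le j\le n,
\]
and $C_\eps$ depends only on $\eps$. Moreover, for $r\le n$ and $1$-Lipschitz $f_1,\dots,f_r:\R\to[-1,1]$,
\begin{equation}\label{eq:chaos}
\Bigl|\E\prod_{i=1}^rf_i(Y_i^{(j)})-\prod_{i=1}^r\E f_i(Y_i^{(j)})\Bigr|\le\frac{r^2(1+v^2D_{n,j})}{n}.
\end{equation}
\end{theorem}

\begin{remark}[Optimality]
For $j/n\to\alpha\in(0,1)$, the variance bound is dimension-free and \eqref{eq:chaos} is of order $1/n$. Neither can be improved: for $K=[-1,1]^n$ the covariance of $|Y_1^{(j)}|$ and $|Y_2^{(j)}|$ equals $-j(n-j)/(4n^2(n-1))$. For $j$ of order $\sqrt{n\log n}$, the example in Section~\ref{sec:sharp} attains the variance bound up to a constant. We do not know whether any logarithmic factor is needed when $j/n\to1$.
\end{remark}

\begin{remark}[On the symmetry assumption]
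Permutation invariance alone does not suffice, even for $j=n$. Let $K=[-1,1]^n+[-1,1]\cdot(1,\dots,1)$, which has volume $(n+1)2^n$. With probability $n/(n+1)$, a uniform point of $K$ is a point of a facet of the cube plus an independent common shift of all coordinates, uniform on $[-1,1]$.
\end{remark}

\subsection{A continuum of limit laws}

\begin{theorem}[Maxwell--Poincar\'e--Borel laws for symmetric bodies]\label{thm:continuum}
Let $K_n\subset\R^n$ be $1$-symmetric convex bodies with $\frac1n\log\Vol_n(K_n)$ bounded. Every subsequence has a further subsequence, and a weakly continuous family $(\nu_\alpha)_{\alpha\in(0,1]}$ of probability measures on $\R$, with the following property. Whenever $j(n)/n\to\alpha\in(0,1]$ along this subsequence, the law of any $r$ distinct coordinates of $Y^{(j(n))}$ converges weakly to $\nu_\alpha^{\otimes r}$, for every $r$.
\end{theorem}

The subsequence cannot be avoided, since cubes may alternate with balls. The value $\alpha=0$ cannot be included, by Theorem~\ref{thm:threshold}.

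\subsection{Orlicz balls and \texorpdfstring{$\ell_p$}{lp}-balls}
Let $M:\R\to[0,\infty)$ be even and convex, and let it vanish only at $0$. No smoothness is assumed. For $t,\beta>0$ put
\[
\mathcal E(x)=\min_{y\in\R}\Bigl(\beta M(y)+\frac{(x-y)^2}{2t^2}\Bigr),
\]
and let $\pi(x)$ be the minimizer. For $t=0$ put $\mathcal E=\beta M$ and $\pi(x)=x$. The map $\pi$ is $1$-Lipschitz. Let $\xi$ be a random variable with density proportional to $e^{-\mathcal E}$.

\begin{theorem}[Orlicz balls]\label{thm:orlicz}
Let $K_n=\{y\in\R^n:\sum_iM(y_i)\le n\}$ and $\alpha\in(0,1]$. There are $t\ge0$ and $\beta>0$ with
\[
\E M(\pi(\xi))=1,\qquad\E\pi'(\xi)=\alpha,
\]
and the law $\nu_\alpha$ of $\pi(\xi)$ is the same for all such pairs. If $j(n)/n\to\alpha$, then the law of any $r$ distinct coordinates of $Y^{(j(n))}$ converges weakly to $\nu_\alpha^{\otimes r}$.
\end{theorem}

\begin{example}[Smooth $M$]\label{ex:smooth}
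If $M'$ is locally absolutely continuous, the substitution $x=y+\beta t^2M'(y)$ shows that $\nu_\alpha$ has density proportional to
\[
\bigl(1+\beta t^2M''(y)\bigr)\exp\bigl(-\beta M(y)-\tfrac12\beta^2t^2M'(y)^2\bigr).
\]
The two summands have masses $\alpha$ and $1-\alpha$. This mixture appears in the variational equations of \cite{Sad}. For $M(y)=|y|^p$, the identity $\E[\xi\mathcal E'(\xi)]=1$ gives $\beta=\alpha/p$, and we recover $\nu_{p,\alpha}$ from \cite{KMP}.
\end{example}

For $\ell_p$-balls there is no threshold, and the restrictions of \cite{KMP} at both edges can be dropped.

\begin{theorem}[$\ell_p$-balls, all indices]\label{thm:lp}
Let $1<p<\infty$, $K_n=n^{1/p}\mathbb B_p^n$ and $j(n)/n\to\alpha\in[0,1]$. Then the law of any $r$ distinct coordinates of $Y^{(j(n))}$ converges weakly to $\nu_{p,\alpha}^{\otimes r}$. For $\alpha>0$ the measure $\nu_{p,\alpha}$ is that of Example~\ref{ex:smooth}. The measure $\nu_{p,0}$ is the law of $\sgn(g)|g|^{p'-1}/(\E|g|^{p'})^{1/p}$, where $g$ is standard normal and $p'=p/(p-1)$.
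\end{theorem}

\section{Proofs: Variance estimates}\label{sec:var}

\subsection{Setup}
Put $u(x)=x-y(x)$. The maps $y$ and $u$ are monotone and $1$-Lipschitz, and $u$ is the gradient of the convex function $|u|^2/2$. For $t>0$ let $X$ have the log-concave density
\[
\frac1{W(t)}\exp\Bigl(-\frac{|u(x)|^2}{2t^2}\Bigr),
\]
and put $Y=y(X)$, $U=u(X)$. For locally Lipschitz vector fields $\zeta$ which, together with their derivatives, grow at most polynomially, integration by parts gives
\begin{equation}\label{eq:ibp}
\E\operatorname{div}\zeta(X)=t^{-2}\,\E\langle\zeta(X),U\rangle .
\end{equation}

Let $\Theta_i(K,\cdot)$, $i<n$, be the support measures of $K$ \cite[Section~4.2]{Sch}. They live on pairs consisting of a boundary point and an outer unit normal there. We scale them so that the first marginal is $\Phi_i(K,\cdot)$. The second marginal is then a multiple of the area measure $S_i(K,\cdot)$. By the local Steiner formula, $X$ can be constructed together with an index $J$ such that
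\begin{equation}\label{eq:mix}
p_i:=\P[J=i]=\frac{(\sqrt{2\pi}\,t)^{n-i}V_i(K)}{W(t)},\qquad0\le i\le n,
\end{equation}
and such that, given $J=i$, the point $Y$ has the law of $Y^{(i)}$. If $i<n$, the pair $(Y,U/|U|)$ has conditional law $\Theta_i/V_i$ and is conditionally independent of $|U|^2/t^2$, which has law $\chi^2_{n-i}$. We write
\[
\Delta=\E J,\qquad H=\langle Y,U\rangle/t^2 .
\]
Let $P_t$ be the Poincar\'e constant of $X$, the least number with $\Var G(X)\le P_t\,\E|\nabla G(X)|^2$ for all locally Lipschitz $G$. By \cite{GM}, every $1$-Lipschitz $G$ satisfies
\begin{equation}\label{eq:exp}
\P[|G(X)-\E G(X)|>s]\le Ce^{-cs/\sqrt{P_t}}.
\end{equation}

For $1$-symmetric $K$ put $\lambda(K)=\max_{y\in K}\|y\|_1/n$. Changing signs and averaging over permutations gives $\lambda[-1,1]^n\subset K\subset\lambda n\mathbb B_1^n$. Hence $2\lambda\le\Vol_n(K)^{1/n}\le2e\lambda$. After a dilation we may assume
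\begin{equation}\label{eq:norm}
[-1,1]^n\subset K\subset n\mathbb B_1^n .
\end{equation}

\emph{In this section $K$ is a $1$-symmetric polytope satisfying \eqref{eq:norm}.} The support measures are weakly continuous in $K$. Therefore the resulting bounds on the law of $(J,Y,U)$, with $P_t$ replaced by its upper bounds below, hold for all $1$-symmetric bodies satisfying \eqref{eq:norm}.

For a polytope, $\R^n$ splits into cells, each the sum of the relative interior of a face and its normal cone. On a cell, $J$ is the dimension of the face, and the derivative of $y(\cdot)$ is the orthogonal projection $\Pi$ onto the directions of the face. Taking $\zeta=y$ and $\zeta=u$ in \eqref{eq:ibp}, we get
\begin{equation}\label{eq:means}
\E H=\Delta,\qquad\E|U|^2=t^2(n-\Delta).
\end{equation}

\subsection{Isolating a single index}
The sequence $iV_i/V_{i-1}$ is non-increasing \cite{McM}. Thus, for $1\le j\le n$, the index $j$ is a mode of $J$ when $t$ equals
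\[
t_j:=\frac{V_j(K)}{\sqrt{2\pi}\,V_{j-1}(K)} .
\]

\begin{lemma}[The index]\label{lem:index}
We have $\Var J\le\min\{\Delta,2(n-\Delta)\}$. If $j$ is a mode of $J$, then $|j-\Delta|\le Cn^{3/4}$. If moreover $j\ge1$, then $p_j\ge c/\sqrt\Delta$.
\end{lemma}

\begin{proof}
The first bound is standard for ultra log-concave laws; see \cite{AMM}. Indeed, $a(i)=(i+1)p_{i+1}/p_i$ is non-increasing, so $\E J(J-1)=\E[Ja(J)]\le\Delta\,\E a(J)=\Delta^2$.

The function $|u(x)|^2/s$ is jointly convex in $(x,s)$. By Pr\'ekopa's theorem, $W(\sqrt s)$ is log-concave in $s$. The first two derivatives of $\log W$ with respect to $\log t$ are $n-\Delta$ and $\Var J$, so this says that $\Var J\le2(n-\Delta)$.

Chebyshev's inequality gives $p_j\ge c/\sqrt{1+\Delta}$ at a mode, and $p_j(j-\Delta)^2\le\Delta$ then bounds $|j-\Delta|$. If $j\ge1$, then $p_0\le1/2$, so $\Delta\ge1/2$.
\end{proof}

The next identity is a local version of Minkowski's integral formula.

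\begin{lemma}[Adjacent indices]\label{lem:mink}
Let $\varphi$ be Lipschitz on $K$ and $\psi=\varphi\circ y$. For $0\le i\le n$,
\[
\E\bigl[\ind_{\{J=i\}}\bigl(J\varphi(Y)+\langle\nabla\psi(X),Y\rangle\bigr)\bigr]=\E\bigl[\ind_{\{J=i-1\}}\varphi(Y)H\bigr].
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:ibp} to $\zeta=\psi\,y$, whose divergence is $J\psi+\langle\nabla\psi,y\rangle$, and multiply by $W(t)$. On each cell this divergence depends on $y(x)$ only. Scaling the normal cone shows that the cells with $J=i$ contribute $A_it^{n-i}$ to the left side and $B_it^{n-i-1}$ to the right side. Here $A_i$ and $B_i$ do not depend on $t$, and $B_n=0$. The identity holds for all $t>0$, so $A_0=0$ and $A_i=B_{i-1}$.
\end{proof}

\begin{proposition}[From the mixture to one curvature measure]\label{prop:transfer}
For every $t>0$,
\begin{equation}\label{eq:varlow}
\Var J\ge\frac{\Delta}{2+P_t^2/t^4}.
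\end{equation}
If $1\le j\le n$, $t=t_j$, $F$ is $1$-Lipschitz and $m=\E F(Y)$, then
\begin{equation}\label{eq:transfer}
\E\bigl(F(Y^{(j)})-m\bigr)^2\le CP_t\min\bigl\{1+P_t/t^2,\ \log^2n\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: The fluctuations of $H$.}
We have $\E Y=0$. The Poincar\'e inequality for each coordinate of $y(\cdot)$ gives $\E|Y|^2\le P_t\,\E\|\Pi\|_{\mathrm{HS}}^2=P_t\Delta$. Since $\Pi u=0$, the gradient of $\langle y,u\rangle$ is $(I-\Pi)y$. Therefore
\begin{equation}\label{eq:H}
\E|Y|^2\le P_t\Delta,\qquad\Var H\le P_t^2\Delta/t^4 .
\end{equation}

\step{Step 2: Proof of \eqref{eq:varlow}.}
Take $\varphi=1$ in Lemma~\ref{lem:mink}, multiply by $i-1$ and sum over $i$. As $H=0$ on $\{J=n\}$, we get $\E J(J-1)=\E JH$. Hence
\[
\Delta-\Var J=-\Cov(J,H)\le\Bigl(\Delta\cdot\frac{P_t^2}{t^4}\Var J\Bigr)^{1/2}\le\frac\Delta2+\frac{P_t^2}{2t^4}\Var J .
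\]

\step{Step 3: Proof of \eqref{eq:transfer}.}
Let $\varphi=(F-m)^2$ and $c_i=\E[\ind_{\{J=i\}}\varphi(Y)]$, with $c_{-1}=0$. The left side of \eqref{eq:transfer} is $c_j/p_j$. Lemma~\ref{lem:mink} can be written as
\[
\Delta(c_i-c_{i-1})=\E[\ind_{\{J=i\}}\varphi(Y)(\Delta-J)]+\E[\ind_{\{J=i-1\}}\varphi(Y)(H-\Delta)]-\E[\ind_{\{J=i\}}\langle\nabla\psi(X),Y\rangle].
\]
Sum over $i\le j$. We have $\E\varphi(Y)^2\le CP_t^2$ by \eqref{eq:exp}, and $|\nabla\psi(X)|\le2|F(Y)-m|$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:index} and \eqref{eq:H} give
\[
\Delta c_j\le CP_t\bigl(\sqrt{\Var J}+\sqrt{\Var H}\bigr)+2\sqrt{P_t\,\E|Y|^2}\le CP_t\sqrt\Delta\,(1+P_t/t^2).
\]
Dividing by $\Delta p_j\ge c\sqrt\Delta$ proves the first bound.

For the second, use $p_j\ge1/(n+1)$ and \eqref{eq:exp} to get $\P[|F(Y^{(j)})-m|>s]\le\min\{1,Cne^{-cs/\sqrt{P_t}}\}$, and integrate.
\end{proof}

\subsection{Estimates for symmetric bodies}
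Put $\sigma=1+t$ and $\theta=t/\sigma$.

\begin{lemma}[Scales]\label{lem:scales}
The following estimates hold:
\begin{gather}
\P[|X_1|>s]\le Ce^{-cs/\sigma},\qquad\E|U_1|\ge ct^2/\sigma,\qquad\E U_1^4\le3t^4,\label{eq:coord}\\
\Delta\ge cn/\sigma,\qquad n-\Delta\le\sqrt3\,nt,\label{eq:Delta}\\
t_j\le C\,\frac nj\sqrt{\log\frac{en}j},\qquad1\le j\le n.\label{eq:tj}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:norm} and \eqref{eq:means}, $\E|Y_1|\le1$ and $\E U_1^2\le t^2$. So $X_1$ is an even log-concave variable with $\E|X_1|\le\sigma$. This gives the tail bound, and it shows that the density $f$ of $X_1$ satisfies $f(0)\ge c/\sigma$. The density of $X$ is even and unimodal in $x_1$, with logarithmic derivative $-u_1/t^2$. Hence $\E|U_1|=2t^2f(0)$. Formula \eqref{eq:ibp} with $\zeta=u_1^3e_1$ gives $\E U_1^4\le3t^2\E U_1^2\le3t^4$.

Since $K$ contains the cube, $\|U\|_1\le\langle Y,U\rangle$. Thus $n\E|U_1|\le t^2\Delta$, which proves the first part of \eqref{eq:Delta} and gives $\E|U_1|\le t^2$. By H\"older's inequality,
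\[
\E U_1^2\le(\E|U_1|)^{2/3}(\E U_1^4)^{1/3}\le t^{4/3}(3t^2\E U_1^2)^{1/3}.
\]
So $\E U_1^2\le\sqrt3\,t^3$, and the second part follows from \eqref{eq:means}.

For \eqref{eq:tj} put $\beta=j/n$, $s=\beta^{-1}\sqrt{2\log(en/j)}$ and $h(x)=\min_{y\in\R}(\beta|y|+(x-y)^2/(2s^2))$. By \eqref{eq:norm}, $|u(x)|^2/(2s^2)\ge\sum_ih(x_i)-\beta n$. Also
\[
\int_\R e^{-h}\le\sqrt{2\pi}\,s+\frac2\beta e^{-\beta^2s^2/2}\le\sqrt{2\pi}\,s\,(1+j/n).
\]
Therefore $(\sqrt{2\pi}s)^{n-j}V_j\le W(s)\le e^{2j}(\sqrt{2\pi}s)^n$. The ratios $V_i/V_{i-1}$ decrease and $V_0=1$, so $\sqrt{2\pi}\,t_j\le V_j^{1/j}\le e^2\sqrt{2\pi}\,s$.
\end{proof}

\begin{proposition}[The Poincar\'e constant]\label{prop:poincare}
We have $P_t\le C\sigma^2\min\{\log n,\ \log^2(e/\theta)\}$.
\end{proposition}

We use three known results on a log-concave random vector $X$ in $\R^n$.
\begin{itemize}
\item[(K)] Its Poincar\'e constant is at most $C\log n$ times the largest eigenvalue of its covariance matrix \cite{K23}.
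\item[(M)] Its Poincar\'e constant is at most $C\sup\{\Var G(X):G\text{ is $1$-Lipschitz}\}$ \cite{Mil}.
\item[(B)] Suppose that the law of $X$ and a locally Lipschitz function $G$ are invariant under sign changes. Let $v_k$ be the conditional variance of $X_k$ given the other coordinates. Then $\Var G(X)\le C\sum_k\E[v_k(\partial_kG(X))^2]$.
\end{itemize}
The last one is due to Barthe and Cordero-Erausquin \cite[Section~2]{BCE}, building on Klartag \cite{K09}. It is stated there for $C^2$ potentials. Our potential has bounded Hessian, so it is a uniform limit of such potentials with the same symmetries.

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
The covariance matrix of $X$ is scalar, so (K) and \eqref{eq:coord} give $P_t\le C\sigma^2\log n$. For the other bound we may therefore assume that $n$ is large and $\theta\ge n^{-1/5}$.

\step{Step 1: Reduction to conditional variances.}
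Let $G$ be $1$-Lipschitz. Let $G_0$ be its average over all sign changes, and let $G_k$ be its odd part in $x_k$. The Efron--Stein inequality for the signs gives $\Var G(X)\le\Var G_0(X)+\sum_k\E G_k(X)^2$. The one-dimensional Poincar\'e inequality for log-concave measures gives $\E G_k(X)^2\le C\,\E[v_k(\partial_kG(X))^2]$. Together with (B) and (M), this yields
\[
P_t\le C\,\E\max_kv_k .
\]

An even log-concave density $e^{-w}$ on $\R$ with $w'(s)\ge b>0$ has variance at most $C(s+1/b)^2$. For the conditional law of $X_k$ we have $w'=u_k/t^2$. Since $K\subset[-n,n]^n$, the choice $s=n+t$ shows that $v_k\le Cn^2\sigma^2$ everywhere.

\step{Step 2: Monotonicity.}
The maps $y$ and $u$ are monotone and commute with the reflections in $e_k^\perp$ and $(e_k\pm e_l)^\perp$. Comparing a point with its mirror images, we see that $y_k$ and $u_k$ have the sign of $x_k$ or vanish, and that
\begin{equation}\label{eq:mono}
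|u_k(x)|\le|x_k|,\qquad|x_l|\le|x_k|\ \Longrightarrow\ |u_l(x)|\le|u_k(x)|.
\end{equation}

\step{Step 3: A good event.}
Put $a=\E|U_1|/4$, so that $a\ge c\sigma\theta^2$. By \eqref{eq:coord} we can choose $s=C_0\sigma\log(e/\theta)$, with an absolute constant $C_0$, such that $\E(|X_1|-s/2)_+\le a$. The function
\[
G(x)=\sum_{l=1}^n\bigl(|u_l(x)|-2(|x_l|-s/2)_+\bigr)
\]
is $3\sqrt n$-Lipschitz, and $\E G(X)\ge2an$. Since $a\sqrt n\ge c\sigma n^{1/10}$, we have $s\le a\sqrt n/12$. By \eqref{eq:exp} with $P_t\le C\sigma^2\log n$, and by \eqref{eq:coord}, the event
\[
\{G(X)\ge3an/2,\ \|X\|_\infty\le a\sqrt n/12\}
\]
fails with probability at most $Cn^{-2}$.

Let $x$ lie in this event, and let $x'$ be obtained by replacing $x_k$ with $s$. By \eqref{eq:mono}, a summand of $G(x')$ is at most $u_k(x')$ if $|x'_l|\le s$, and at most $0$ otherwise. Hence
\[
u_k(x')\ge\frac{G(x')}n\ge\frac{G(x)}n-\frac{3(s+\|x\|_\infty)}{\sqrt n}\ge a .
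\]
Since $a/t^2\ge c/\sigma$, we get $v_k\le C(s+\sigma)^2$ on the good event, for all $k$ at once. Step~1 completes the proof.
\end{proof}

\begin{remark}
The recent dimension-free Poincar\'e inequalities for unconditional \cite{MZ} and general \cite{BKL} log-concave measures give $P_t\le C\sigma^2$ directly. They lower $\log^3n$ to $\log^2n$ in Theorem~\ref{thm:var}. None of our proofs depends on them.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:var}}
Let $t=t_j$, and suppose first that $j\le(1-\eps)n$. Since $K$ has diameter at most $2n$, we may assume that $n$ is large in terms of $\eps$. Lemma~\ref{lem:index} gives $n-\Delta\ge\eps n/2$, so $t\ge\eps/4$ by \eqref{eq:Delta}. Proposition~\ref{prop:poincare} then gives $P_t\le C_\eps t^2$. If instead $j\ge n/2$, then $t\le C$ by \eqref{eq:tj}, and $P_t\le C\log n$. In both cases \eqref{eq:transfer} and \eqref{eq:tj} yield
\begin{equation}\label{eq:centered}
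\E\bigl(F(Y^{(j)})-\E F(Y)\bigr)^2\le D_{n,j},\qquad t=t_j .
\end{equation}
Approximation by polytopes and a dilation prove the variance bound.

The passage to \eqref{eq:chaos} is the usual argument for exchangeable vectors \cite{Szn}. Put $F_i=\frac1n\sum_lf_i(Y^{(j)}_l)$. This is an $n^{-1/2}$-Lipschitz function of $Y^{(j)}$ with mean $\E f_i(Y_i^{(j)})$. Comparing sampling with and without replacement gives $|\E\prod_iF_i-\E\prod_if_i(Y_i^{(j)})|\le r^2/n$. Taylor's formula for the product on $[-1,1]^r$ gives
\[
\Bigl|\E\prod_iF_i-\prod_i\E F_i\Bigr|\le\sum_{i<k}\sqrt{\Var F_i\Var F_k}\le r^2v^2D_{n,j}/n .
\]
This proves \eqref{eq:chaos}.\hfill$\Box$

\medskip
Under condition (b) of Theorem~\ref{thm:threshold} we have $D_{n,j(n)}=o(n)$, with $\eps=1/2$. Thus (b) implies (a).

\section{Proofs: Sharpness of the threshold}\label{sec:sharp}

Suppose that (b) fails, so that $j=j(n)\le A\sqrt{n\log n}$ along a subsequence. We work along it with $n$ large, and constants may depend on $A$. Put $\rho=\sqrt{2/\pi}$, $R=\rho n/\sqrt{n-j}$, $L=n\mathbb B_1^n$, and
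\[
Q_1=L+[-1,1]^n,\qquad Q_2=L+R\,\mathbb B_2^n,\qquad K=\operatorname{conv}(Q_1\cup Q_2).
\]
Since $R\le\sqrt n$, we have $[-1,1]^n\subset K\subset2L$. On the unit sphere the support functions satisfy
\begin{equation}\label{eq:support}
h_{Q_1}(N)-h_{Q_2}(N)=\|N\|_1-R,\qquad h_K=\max\{h_{Q_1},h_{Q_2}\}.
\end{equation}
We shall show that $\Phi_j(K,\cdot)$ gives a fixed share of its mass to each of $Q_1$ and $Q_2$. The summand $L$ changes few coordinates of a boundary point, but it raises the mean width by a factor of order $\sqrt{\log n}$.

\subsection{The law of the normal vector}

\begin{lemma}\label{lem:normal}
Let $Q\in\{Q_1,Q_2\}$ and $i\in\{j-1,j\}$ with $i\ge0$. Let $N$ be distributed according to the normalized area measure $S_i(Q,\cdot)$. Then
\[
\E h_Q(N)\ge c\sqrt{n\log n},\qquad\E\bigl|\|N\|_1-R\bigr|\le C,\qquad\P[\|N\|_1>R]\ge c,\qquad\P[\|N\|_1<R]\ge c .
\]
\end{lemma}

\begin{proof}
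\step{Step 1: Gaussian vectors in the normal cones.}
Let $\phi$ be the standard normal density and $q(\tau)=2\int_\tau^\infty\phi$. For $z\ge0$ and $b\ge1$ with $z+b\le j+1$, put $\ell=n-z-b$ and define a law $\gamma_{z,b}$ as follows. Draw $\tau>0$ with density proportional to
\[
w(\tau)=e^{-b\tau^2/2}(1-q(\tau))^\ell .
\]
Take $z$ coordinates equal to $0$, $b$ coordinates equal to $\tau$, and $\ell$ independent standard normal coordinates $g_1,\dots,g_\ell$ conditioned to lie in $[-\tau,\tau]$. Then apply a uniform signed permutation.

A vector $\Gamma\sim\gamma_{z,b}$ is a standard Gaussian vector restricted to a union of cones of dimension $d=\ell+1$. Thus $|\Gamma|^2\sim\chi^2_d$ is independent of $\Gamma/|\Gamma|$. These cones are the normal cones of those faces of $Q_1$ that are sums of a $z$-face of the cube and a $(b-1)$-face of $L$. For $z=0$ they make up the normal cones of the $(b-1)$-faces of $L$.

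Recall also that $S_i(Q_2,\cdot)=\sum_a\binom iaR^aS_{i-a}(L,\cdot)$. Consequently $N=\Gamma/|\Gamma|$, where, given a random index $a\in\{0,\dots,i\}$,
\begin{equation}\label{eq:components}
\Gamma\sim\gamma_{a,\,i+1-a}\ \text{ for }Q_1,\qquad\Gamma\sim\gamma_{0,\,i+1-a}\ \text{ for }Q_2 .
\end{equation}

\step{Step 2: Estimates under $\gamma_{z,b}$, uniform in $z$ and $b$.}
Put $\tau_0=\frac12\sqrt{\log n}$. On $(0,\tau_0]$ we have $q\ge n^{-1/4}$ and hence $w\le\exp(-n^{3/4}/2)$. On $[4\tau_0,4\tau_0+1]$ we have $w\ge\exp(-Cb\log n)$. As $b\log n=o(n^{3/4})$, it follows that $\P[\tau\le\tau_0]\le1/n$. In particular,
\begin{equation}\label{eq:sup}
\E\frac{\|\Gamma\|_\infty}{|\Gamma|}=\frac{\E\tau}{\E|\Gamma|}\ge c\sqrt{\frac{\log n}n}.
\end{equation}
Since $h_Q(N)\ge n\|N\|_\infty$, this proves the first assertion. The same proof applies to $S_{j-2}(Q,\cdot)$ if $j\ge2$.

Let $\psi=2\phi/(1-q)$. This function decreases, $\psi(\tau)\le1/\tau$, and $\psi'=-\tau\psi-\psi^2$. The function $S=-w'/w=b\tau-\ell\psi$ increases and vanishes at the mode $\tau_*$ of $w$. We have $\tau_*\le4\tau_0$, since $S(4\tau_0)>0$. On $[\tau_*,\tau_*+1]$ we have $\ell\psi\le b\tau_*$ and $\psi\le1/\tau_*$, so
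\[
S'=b+\ell\psi(\tau+\psi)\le Cb\log n .
\]
Thus $\int w\ge c\,w(\tau_*)/\sqrt{b\log n}$, and
\[
\E|S(\tau)|=\frac{2w(\tau_*)}{\int w}\le C\sqrt{b\log n}\le C\sqrt n .
\]

The Mills ratio $\mathfrak m=q/(2\phi)$ satisfies $0\le\rho\mathfrak m\le1$ and $0\le1-\tau\mathfrak m(\tau)\le\min\{1,\tau^{-2}\}$. Using $\ell q/(1-q)=(b\tau-S)\mathfrak m$, we compute
\[
\E\bigl[\|\Gamma\|_1\,\big|\,\tau\bigr]=b\tau+\ell\,\frac{\rho-2\phi}{1-q}=S+\frac{\rho\ell}{1-q}=\rho(n-z)+S\,(1-\rho\mathfrak m)-\rho b\,(1-\tau\mathfrak m).
\]
Here $b(\tau_0^{-2}+1/n)\le C\sqrt n$, and the conditional variance of $\|\Gamma\|_1$ is at most $n$. Therefore
\begin{equation}\label{eq:l1}
\E\bigl|\|\Gamma\|_1-\rho(n-z)\bigr|\le C\sqrt n .
\end{equation}

\step{Step 3: The second assertion.}
Write $Q=L+Q'$. Replacing $Q'$ by $sQ'$ multiplies the mass of the component $a$ in \eqref{eq:components} by $s^a$. Hence, for $i\ge1$,
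\[
\E a=\frac{d}{ds}\log V_i(L+sQ')\Big|_{s=1}=i\,\frac{\int h_{Q'}\,dS_{i-1}(Q,\cdot)}{\int h_Q\,dS_{i-1}(Q,\cdot)}\le\frac{Ci\sqrt n}{\sqrt{n\log n}}\le C\sqrt n .
\]
For $i=0$ we have $a=0$. In both cases of \eqref{eq:components}, $z\le a$ and $|d-(n-j)|\le a+1$, so $|R\sqrt d-\rho n|\le C(a+1)$. Also $\E\bigl||\Gamma|-\sqrt d\bigr|\le\sqrt2$. By \eqref{eq:l1}, the variable
\[
T=\frac{\|\Gamma\|_1-R|\Gamma|}{\sqrt n}=\frac{|\Gamma|}{\sqrt n}\,(\|N\|_1-R)
\]
satisfies $\E|T|\le C$. Given $a$, the two factors on the right are independent, and the first has mean at least $c$. Thus $\E|\|N\|_1-R|\le C$.

\step{Step 4: Both signs occur.}
Use the identity
\[
|\Gamma|=\frac{|\Gamma|^2+d}{2\sqrt d}-\frac{(|\Gamma|-\sqrt d)^2}{2\sqrt d}.
\]
It gives $T=m_n+\eta_n+o_\P(1)$. Here $m_n$ is a function of $(a,\tau)$, and $\eta_n$ is the conditionally centered version of
\[
\frac1{\sqrt n}\sum_{l=1}^\ell\Bigl(|g_l|-\frac R{2\sqrt d}\,g_l^2\Bigr).
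\]
Given $(a,\tau)$, the summands are independent and identically distributed, with bounded third moments. Uniformly on $\{\tau\ge\tau_0\}$, their variance tends to $\varsigma^2=\Var(|g|-\rho g^2/2)>0$, where $g$ is standard normal. By the Berry--Esseen theorem, the conditional law of $\eta_n$ tends to that of $\varsigma g$, uniformly on this event.

Since $T$ and $\eta_n$ are bounded in $L^1$, there is a constant $B$ with $\P[|m_n|\le B,\ \tau\ge\tau_0]\ge1/2$. Hence each of the events $\{T>0\}$ and $\{T<0\}$ has probability at least $\frac12\P[\varsigma g>B+1]-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}, (a) implies (b)}
For $j\ge1$ and $k=1,2$, Minkowski's inequality for mixed volumes \cite[Section~7.4]{Sch}, \eqref{eq:support} and Lemma~\ref{lem:normal} give
\[
\frac{V_j(K)}{V_j(Q_k)}\le\left(\frac{\int h_K\,dS_{j-1}(Q_k,\cdot)}{\int h_{Q_k}\,dS_{j-1}(Q_k,\cdot)}\right)^{j}\le\Bigl(1+\frac C{\sqrt{n\log n}}\Bigr)^j\le C .
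\]
For $j=0$ the ratio is $1$.

Let $\Omega_1$ and $\Omega_2$ be the sets of pairs $(y,N)$ with $\|N\|_1>R$ and $\|N\|_1<R$, respectively. For normals occurring in $\Omega_k$, the bodies $K$ and $Q_k$ have the same support sets. So their support measures agree on $\Omega_k$, and Lemma~\ref{lem:normal} yields
\[
\Theta_j(K,\Omega_k)=\Theta_j(Q_k,\Omega_k)\ge cV_j(Q_k)\ge cV_j(K),\qquad k=1,2.
\]

Put $f(x)=(1-x^2)_+$ and $F(y)=\frac1n\sum_lf(y_l)$. By \eqref{eq:components}, almost everywhere on $\Omega_1$ all but at most $j+1$ coordinates of $y$ equal $\pm1$. There $F(y)\le(j+1)/n\to0$. Almost everywhere on $\Omega_2$, all but at most $j+1$ coordinates of $y$ agree with those of $RN$. There
\[
F(y)\ge\frac{n-j-1-R^2}n\to1-\frac2\pi .
\]
Hence $\Var F(Y^{(j)})\ge c$. By exchangeability, $\Cov(f(Y_1^{(j)}),f(Y_2^{(j)}))\ge c-1/n$.

Finally, $v_n=\Vol_n(K)^{1/n}\in[2,4e]$ tends to some $v$ along a further subsequence, and then $f(v_n\cdot)\to f(v\,\cdot)$ uniformly. So (a) fails for the bodies $K/v_n$ and the test function $f(v\,\cdot)$.\hfill$\Box$

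\section{Proofs: Limit laws}\label{sec:limit}

\subsection{Proof of Theorem~\ref{thm:continuum}}
Along a subsequence, $\lambda(K_n)$ has a positive finite limit, so we may assume \eqref{eq:norm}. For $t>0$ let $k_n(t)=\Delta/n$, and let $\mu_{n,t}$ be the law of $Y_1$. By \eqref{eq:mix}, both extend continuously to $t=0$. There $k_n(0)=1$, and $\mu_{n,0}$ is a marginal of the uniform distribution on $K_n$.

\step{Step 1: Compactness.}
Let $f$ be bounded and $1$-Lipschitz, and put $F(y)=\frac1n\sum_lf(y_l)$. Differentiating \eqref{eq:mix} gives
\[
k_n'(t)=-\frac{\Var J}{nt},\qquad\frac d{dt}\int f\,d\mu_{n,t}=-\frac{\Cov(F(Y),J)}t .
\]
We have $\Var J\le Cnt$ by Lemma~\ref{lem:index} and \eqref{eq:Delta}, and $\Var F(Y)\le P_t/n$. Proposition~\ref{prop:poincare} therefore gives
\[
|k_n'(t)|\le C,\qquad\Bigl|\frac d{dt}\int f\,d\mu_{n,t}\Bigr|\le\frac{C(1+t)\log(e+e/t)}{\sqrt t}.
\]
The last bound is locally integrable on $[0,\infty)$. Moreover, the measures $\mu_{n,t}$ lie in the weakly compact set $\{\mu:\int|y|\,d\mu\le1\}$. By the Arzel\`a--Ascoli theorem, along a subsequence $k_n\to k$ and $\mu_{n,t}\to\mu_t$ locally uniformly on $[0,\infty)$. The second convergence is in the bounded Lipschitz metric, and both limits are continuous in $t$.

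\step{Step 2: The change of parameter.}
By \eqref{eq:varlow}, \eqref{eq:Delta} and Proposition~\ref{prop:poincare}, $-k_n'$ is bounded below on compact subsets of $(0,\infty)$ by positive constants independent of $n$. So $k$ is strictly decreasing.

If $j\ge1$ is a mode of $J$ at the parameter $t$, then $t\le t_j$. By \eqref{eq:tj}, $j/n$ is then bounded by a function of $t$ that vanishes at infinity. Lemma~\ref{lem:index} gives $k(t)\to0$ as $t\to\infty$. Thus $k$ is a homeomorphism from $[0,\infty)$ onto $(0,1]$, and we define
\[
\nu_\alpha=\mu_{k^{-1}(\alpha)} .
\]

\step{Step 3: A single index.}
Let $j/n\to\alpha\in(0,1]$. The numbers $t_j$ are bounded by \eqref{eq:tj}, and $k_n(t_j)\to\alpha$ by Lemma~\ref{lem:index}. Hence $t_j\to k^{-1}(\alpha)$. By \eqref{eq:centered}, applied to $\sqrt n\,F$,
\[
\Bigl|\E f(Y_1^{(j)})-\int f\,d\mu_{n,t_j}\Bigr|\le\sqrt{D_{n,j}/n}\to0 .
\]
So the law of $Y_1^{(j)}$ tends to $\nu_\alpha$, and \eqref{eq:chaos} gives the joint convergence.\hfill$\Box$

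\subsection{Proof of Theorem~\ref{thm:orlicz}}
After a dilation we may assume $M(1)=1$. Then \eqref{eq:norm} holds by Jensen's inequality.

Fix $t\ge0$ and put $Z(\beta)=\int e^{-\mathcal E}$. Since $Z(\beta)\ge\int e^{-\beta M}$, the function $\beta+\log Z(\beta)$ tends to infinity at both ends of $(0,\infty)$. Its derivative is $1-\E M(\pi(\xi))$; differentiation under the integral is allowed because $\beta M(\pi)\le\mathcal E$ and $\mathcal E$ grows at least linearly. So some $\beta$ satisfies $\E M(\pi(\xi))=1$. We claim that, for any such $\beta$,
\begin{equation}\label{eq:claim}
k_n(t)\to\E\pi'(\xi),\qquad\mu_{n,t}\to\text{the law of }\pi(\xi).
\end{equation}
This identifies $k$ and $\mu_t$ in the preceding proof, independently of the subsequence. As $k$ is a bijection onto $(0,1]$, the theorem follows.

Let $t>0$, and let $\pi$ act on vectors coordinatewise. Strong convexity of the function minimized in the definition of $\mathcal E$, together with $y(x)\in K_n$, gives
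\[
\frac{|u(x)|^2}{2t^2}\ge\sum_i\mathcal E(x_i)-\beta n+\frac{|y(x)-\pi(x)|^2}{2t^2}.
\]
On the set where $n-\sqrt n\le\sum_iM(\pi(x_i))\le n$ we have $\pi(x)\in K_n$, and hence
\[
\frac{|u(x)|^2}{2t^2}\le\sum_i\mathcal E(x_i)-\beta(n-\sqrt n).
\]
By the central limit theorem, this set has probability at least $c$ for independent copies of $\xi$. Here the constants depend on $M$, $t$ and $\beta$. Thus $W(t)\ge cZ^ne^{\beta(n-\sqrt n)}$, and the density of $X$ is at most
\begin{equation}\label{eq:domination}
Ce^{\beta\sqrt n}\exp\Bigl(-\frac{|y(x)-\pi(x)|^2}{2t^2}\Bigr)\prod_{i=1}^n\frac{e^{-\mathcal E(x_i)}}Z .
\end{equation}

It follows that $|Y-\pi(X)|^2/n\to0$ in probability. By Hoeffding's inequality, also $\frac1n\sum_if(X_i)\to\E f(\xi)$ in probability for every bounded measurable $f$. Exchangeability now shows that $(Y_1,U_1)$ converges in law to $(\pi(\xi),\xi-\pi(\xi))$. Since $\E U_1^4\le3t^4$, formula \eqref{eq:means} gives
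\[
k_n(t)=1-\frac{\E U_1^2}{t^2}\to1-\frac{\E(\xi-\pi(\xi))^2}{t^2}=\E\pi'(\xi).
\]
The last equality is an integration by parts, using $\mathcal E'(x)=(x-\pi(x))/t^2$.

For $t=0$, the same set lies in $K_n$, so $\Vol_n(K_n)\ge cZ^ne^{\beta(n-\sqrt n)}$. The uniform density on $K_n$ therefore satisfies \eqref{eq:domination} without the middle factor. This recovers the known limit law for the uniform distribution \cite{BW,JP} and completes the proof of \eqref{eq:claim}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:lp}}
The case $\alpha>0$ is part of Theorem~\ref{thm:orlicz}. For $\alpha=0$ we use a fact about normal vectors that holds for all symmetric bodies.

\begin{lemma}[Gaussian normals]\label{lem:gauss}
Let $K_n\subset\R^n$ be $1$-symmetric and $j=o(n)$. Let $\Gamma$ be a random vector whose direction has the normalized law $S_j(K_n,\cdot)$ and is independent of $|\Gamma|^2\sim\chi^2_{n-j}$. Then $(\Gamma_1,\dots,\Gamma_r)$ converges to a standard Gaussian vector, in law and with all moments.
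\end{lemma}

\begin{proof}
First let $K_n$ be a polytope. Then $\Gamma$ is distributed as $U/t$ given $J=j$. Let $G$ be a monomial of degree $m$ in the first $r$ variables, and apply \eqref{eq:ibp} to $\zeta=G(u)e_1$. After multiplication by $W(t)$, the cells with $J=i$ contribute multiples of $t^{n-i+m-1}$ to both sides. Comparing coefficients, we find that, conditionally on $J=j$,
\[
\E[\Gamma_1G(\Gamma)]=\E\langle\nabla G(\Gamma),(I-\Pi)e_1\rangle .
\]
For $G=x_1^{2k-1}$ this gives $\E\Gamma_1^{2k}\le(2k-1)!!$ by induction. By symmetry, $\E|\Pi e_1|^2=j/n$. Hence
\[
\bigl|\E[\Gamma_1G(\Gamma)]-\E\,\partial_1G(\Gamma)\bigr|\le C_G\sqrt{j/n},
\]
where $C_G$ depends only on $G$. By approximation this inequality holds for all $1$-symmetric bodies, and it holds for every coordinate. In the limit it becomes the recursion that determines the Gaussian moments.
\end{proof}

For $K_n=n^{1/p}\mathbb B_p^n$, a boundary point is determined by its normal. Explicitly, $Y^{(j)}$ has the law of the vector with coordinates
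\[
\frac{\sgn(\Gamma_i)\,|\Gamma_i|^{p'-1}}{\bigl(\frac1n\sum_l|\Gamma_l|^{p'}\bigr)^{1/p}},\qquad i=1,\dots,n .
\]
By exchangeability and Lemma~\ref{lem:gauss} with $r=2$, the average in the denominator converges to $\E|g|^{p'}$ in $L^2$. Lemma~\ref{lem:gauss} for general $r$ completes the proof.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AMM} H.~Aravinda, A.~Marsiglietti and J.~Melbourne. Concentration inequalities for ultra log-concave distributions. \emph{Studia Math.} 265 (2022), 111--120.

\bibitem{BCE} F.~Barthe and D.~Cordero-Erausquin. Invariances in variance estimates. \emph{Proc. London Math. Soc.} 106 (2013), 33--64.

\bibitem{BW} F.~Barthe and P.~Wolff. Volume properties of high-dimensional Orlicz balls. In \emph{High Dimensional Probability IX}, Birkh\"auser, 2023, 75--95.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

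\bibitem{DF} P.~Diaconis and D.~Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 397--423.

\bibitem{GN} V.~Garino and I.~Nourdin. Total variation bound for Hadwiger's functional using Stein's method. arXiv:2304.06443, 2023.

\bibitem{GM} M.~Gromov and V.~D.~Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105 (1983), 843--854.

\bibitem{Had} H.~Hadwiger. Das Wills'sche Funktional. \emph{Monatsh. Math.} 79 (1975), 213--221.

\bibitem{JP} S.~G.~G.~Johnston and J.~Prochno. A Maxwell principle for generalized Orlicz balls. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023), 1223--1247.

\bibitem{KMP} Z.~Kabluchko, A.~Marynych and J.~Prochno. Intrinsic volumes of $\ell_p$-balls and a continuum of Maxwell--Poincar\'e--Borel laws for their curvature measures. arXiv:2605.11995, 2026.

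\bibitem{K09} B.~Klartag. A Berry--Esseen type inequality for convex bodies with an unconditional basis. \emph{Probab. Theory Related Fields} 145 (2009), 1--33.

\bibitem{K23} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.} (2023), Paper No.~4.

\bibitem{LMNPT} M.~Lotz, M.~B.~McCoy, I.~Nourdin, G.~Peccati and J.~A.~Tropp. Concentration of the intrinsic volumes of a convex body. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2266, Springer, 2020, 139--167.

\bibitem{McM} P.~McMullen. Inequalities between intrinsic volumes. \emph{Monatsh. Math.} 111 (1991), 47--53.

\bibitem{MZ} D.~Mikulincer and I.~Zadik. A dimension-free bound for isoperimetry of unconditional log-concave measures. arXiv:2609.38295, 2026.

\bibitem{Mil} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177 (2009), 1--43.

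\bibitem{Mog} A.~A.~Mogul'ski\u\i. De Finetti-type results for $\ell_p$. \emph{Siberian Math. J.} 32 (1991), 609--616.

\bibitem{NR} A.~Naor and D.~Romik. Projecting the surface measure of the sphere of $\ell_p^n$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 241--261.

\bibitem{Sad} M.~Sadok. Exponential profiles for the intrinsic volumes of Orlicz balls. arXiv:2610.16904, 2026.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Expanded edition, Cambridge University Press, 2014.

\bibitem{Szn} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
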